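# The Computational Minimax Rate for Individualized Thresholds in High Dimension with Binary Responses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of an $s$-sparse vector $\theta^*\in\mathbb R^d$ for which $\mathrm{sign}(X-\theta^{*T}Z)$ best predicts a binary response $Y$, as in Manski's binary response model. Known rate-optimal estimators either use exhaustive search or assume restricted strong convexity of a non-convex empirical risk. We ask which rates can be reached efficiently, and answer up to logarithmic factors in terms of the smoothness $\beta\ge0$ of the distribution in $X$. For $\beta\ge1$, a polynomial-time algorithm attains the minimax rate $(s/n)^{\beta/(2\beta+1)}$ with no convexity assumption and no initial estimator. For $\beta<1$, the minimax rate is $(s/n)^{1/3}$, whereas our algorithm attains

$$\min\Big\{(s/n)^{\frac{2+\beta}{7+2\beta}},\ (s^{3/2}/n)^{1/3}\Big\}.$$

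We prove that no efficient statistical query algorithm can improve on this rate when $d\ge s^2$, even with Gaussian covariates, and we give the same bound for low-degree tests. For these classes of algorithms the cube-root rate of the sparse maximum score estimator is therefore unattainable. Without smoothness, the optimal exponent is $2/7$ for $n\le s^{9/2}$.

## 1 Introduction

Suppose we observe $n$ independent copies of $(X,Y,Z)$, where $X$ is a continuous measurement, $Y\in\{-1,1\}$ is a response and $Z\in\mathbb R^d$ is a vector of covariates. The optimal individualized threshold $\theta^{*T}Z$ minimizes

$$R(\theta)=P\{Y\ne \mathrm{sign}(X-\theta^TZ)\}.$$

Let $f(x|z)$ be the conditional density of $X$, and put

$$\eta(x,z)=E(Y|X=x,Z=z),\qquad g(x,z)=\eta(x,z)f(x|z).$$

We consider distributions for which $g$ changes sign at $x=\theta^{*T}z$ and moves away from zero at least linearly.

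**Example 1 (Binary response model).** Let $Y=\mathrm{sign}(X-\theta^{*T}Z+\varepsilon)$, where $\varepsilon$ has conditional median zero and a conditional density bounded below near zero (Manski, 1975). The noise may otherwise depend on $(X,Z)$ arbitrarily, so $g$ need not be continuous.

**Example 2 (Covariate-adjusted diagnosis).** Let a biomarker satisfy $X=\theta^{*T}Z+\mu Y+\varepsilon$ with $\mu>0$, where $Z$, the balanced label $Y$ and the Gaussian noise $\varepsilon$ are independent. Here $g$ is infinitely smooth in $x$.

Mukherjee, Banerjee and Ritov (2021) showed that the sparse maximum score estimator converges at the rate $(s/n)^{1/3}$ up to logarithms, but computing it is NP-hard. Feng, Ning and Zhao (2022) obtained the rate $(s\log d/n)^{\beta/(2\beta+1)}$ with a fast algorithm. Their guarantee assumes that a smoothed empirical risk is restricted strongly convex on a ball containing both $\theta^*$ and the starting point. Neither result says which rate can be computed under the model assumptions alone.

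### 1.1 Main contributions

Let $\beta\ge0$ be the Hölder smoothness of $g$ in $x$, and let $\bar\beta=\beta\vee1$. Define

$$r_{\rm stat}=\Big(\frac sn\Big)^{\frac{\bar\beta}{2\bar\beta+1}},\qquad 
r_{\rm comp}=\begin{cases}r_{\rm stat},&\beta\ge1,\\[2pt] \min\big\{(s/n)^{\frac{2+\beta}{7+2\beta}},\,(s^{3/2}/n)^{1/3}\big\},&0\le\beta<1.\end{cases}$$

Up to logarithmic factors, $r_{\rm stat}$ is the minimax rate over all estimators (Theorem 2).

Our first contribution is a polynomial-time estimator that attains $r_{\rm comp}$ for every $\beta\ge0$ (Theorem 1). The term $s^{3/2}$ comes from a semidefinite program that repeatedly finds and downweights the observations that distort the gradient.

Our second contribution is a matching lower bound for statistical query algorithms and low-degree tests (Theorem 3). Our estimator can itself be run with statistical queries, so $r_{\rm comp}$ is the optimal efficient rate in that model. A polynomial gap between statistics and computation occurs exactly when $\beta<1$.

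Our third contribution shows that the condition on $g$ cannot be replaced by curvature of the risk alone (Proposition 1).

The following heuristic explains the rate. Suppose the current guess is $0$ and $\theta^*=rv$ for a unit vector $v$. Given $X=ru$ with $0<u<1$, the covariance of $Y$ and $v^TZ$ is of order $-r$, and gradient methods follow this signal. Raising $\eta$ by about $r/u^2$ on the slab $0<v^TZ<u$ cancels the covariance without moving the threshold. Smoothness permits this when $u\ge r^{(1-\beta)/(2+\beta)}$.

If the cancellation is carried out for all $u\ge u_0$, first moments reveal $v$ only when $nr^3u_0\gtrsim s$. The slab also changes second moments, but using them is a sparse principal component problem, which needs $nr^3/u_0\gtrsim s^2$. The two requirements balance at $u_0=s^{-1/2}$.

### 1.2 Related works

In fixed dimension, the cube-root rate is due to Kim and Pollard (1990) and the smoothed estimator to Horowitz (1992). The later high-dimensional analysis of Duan, Fu and Ning (2024) also assumes restricted strong convexity.

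Our outer algorithm, mirror descent in a shrinking band with hard thresholding, follows Zhang, Shen and Awasthi (2020) and Zhang and Li (2021). Under the margin condition closest to ours, the latter use bandwidth $\rho^2$ for accuracy $\rho$. This gives the exponent $1/4$ when all observations are counted. Li and Zhang (2023) use wider bands in a related noise model.

Nonnegative reweighting as a certificate against a wrong halfspace is due to Diakonikolas et al. (2020a,b), and the second of these papers also uses second moments in a band. Our semidefinite constraint set adapts that of d'Aspremont et al. (2007), which Balakrishnan et al. (2017) used for robust sparse estimation.

The lower bound uses the statistical query model of Kearns (1998) and Feldman et al. (2017), and the hidden-direction method of Diakonikolas, Kane and Stewart (2017). Its link with low-degree tests is studied by Brennan et al. (2021). Vanishing Hermite coefficients are a known source of hardness (Damian et al., 2024), and gaps from $s$ to $s^2$ are known for sparse principal components (Berthet and Rigollet, 2013). Here the median restriction allows the first Hermite coefficient to be cancelled only in part. To our knowledge, the resulting gap and its exponents are new.

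### 1.3 Organization

Section 2 describes the estimator and Section 3 states the results. Section 4 gives the main proofs, and the appendix gives the remaining two.

### 1.4 Notation

We assume $d\ge3$ and write $\Lambda=\log(nd)$. Constants $c,C$ depend only on $\beta$ and the constant $L$ of Section 3.1, and $\tilde O$ hides factors $C\Lambda^C$. We write $\|\cdot\|$ for the Euclidean norm and $\|\Xi\|_1$ for the entrywise $\ell_1$ norm of a matrix. Throughout,

$$\Delta=\theta-\theta^*,\qquad U^*=X-\theta^{*T}Z,\qquad g^*(u,z)=g(\theta^{*T}z+u,z).$$

Finally, $G$ is standard normal with density $\varphi$.

## 2 Methodology

### 2.1 Weighted gradients and the stagewise algorithm

Each stage receives an $s$-sparse center $\bar\theta$ within distance $\rho$ of $\theta^*$ and halves this distance. Its bandwidth and sample size are

$$\delta=\begin{cases}c_\delta\,\rho^{1/\beta},&\beta\ge1,\\ c_\delta\max\{\rho^{3/(2+\beta)},\ \rho s^{-1/2}\Lambda^{-3}\},&\beta<1,\end{cases}\qquad N=\Big\lceil \frac{C_Ns\Lambda^{C_N}}{\delta\rho^2}\Big\rceil.\tag{1}$$

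For $\beta\ge1$ we replace $\Lambda^{C_N}$ by $\Lambda^2$. A stage uses two fresh samples of size $N$, called the *training sample* and the *stream*. With $B=C_B\Lambda$, let $\Omega$ be the convex set of $\theta$ such that

$$\|\theta-\bar\theta\|\le\rho,\quad \|\theta-\bar\theta\|_1\le\sqrt{2s}\,\rho,\quad 4\{(\theta-\bar\theta)^Tz_i\}^2\le(B-1)\rho^2\ \text{ for all training } z_i .$$

For $\theta\in\Omega$, write $\omega=(x-\theta^Tz)/\delta$. We attach to $\theta$ a weight $W_\theta(x,z)$ that vanishes outside the band $|\omega|\le1$. For $\beta\ge1$ we take $W_\theta=K(\omega)$. Here $K$ is bounded and supported on $[-1,1]$, with $\int K=1$ and $\int\omega^jK=0$ for integers $1\le j<\beta$. For $\beta<1$ the weight is given by Algorithm 2.

**Algorithm 1.** Start from $\bar\theta=0$ and $\rho=1$. Repeat the following while $2N$ unused observations remain, and then return $\hat\theta=\bar\theta$.

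1. Set $\theta_1=\bar\theta$, $p=1+1/\log d$ and $\lambda=\rho\sqrt{s\delta/N}/\bar W$. Here $\bar W=1\vee\|K\|_\infty$ if $\beta\ge1$, and $\bar W=B$ otherwise.
2. For the stream observations $t=1,\dots,N$, compute $\xi_t=\delta^{-1}y_tW_{\theta_t}(x_t,z_t)z_t$ and
$$\theta_{t+1}=\arg\min_{\theta\in\Omega}\Big\{\lambda\sum_{i\le t}\xi_i^T\theta+\frac{\|\theta-\bar\theta\|_p^2}{2(p-1)}\Big\}.$$
3. Form the new center by keeping the $s$ largest entries, in absolute value, of $N^{-1}\sum_{t\le N}\theta_t$. Replace $\rho$ by $\rho/2$.

### 2.2 Reweighting by semidefinite programming

Let $\beta<1$ and fix $\theta\in\Omega$. For $F$ supported in the band, define

$$A(F)=\delta^{-1}E(Y\omega F),\qquad M(F)=\delta^{-1}E(YU^*F).$$

Since $U^*=\Delta^TZ+\delta\omega$, the expected progress of a step is

$$D(\theta):=\delta^{-1}E(YW_\theta\,\Delta^TZ)=M(W_\theta)-\delta A(W_\theta).\tag{2}$$

We have $M(F)\ge0$ whenever $F\ge0$. Thus only $A$ can cause harm, and $A$ can be estimated by its training-sample average $\hat A$. We aim to make $A$ small while keeping most of the band.

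Put $\tau=\delta/\rho$ and $T_0=(1-\omega^2)_+$, and define

$$\mathcal C=\{\Xi\succeq0:\ \tfrac1{64}\le\mathrm{tr}\,\Xi\le4,\ \|\Xi\|_1\le8s,\ z_i^T\Xi z_i\le B-1\text{ for all training }z_i\},$$

$$q_\Xi=z^T\Xi z+\tau^2T_0,\qquad \bar q_\Xi=q_\Xi\wedge B .$$

Let $a=c_0\rho^2/(80\delta)$, $J=\lceil C_J\Lambda\rceil$ and $\epsilon=c_\epsilon\Lambda^{-2}$. Call the stage *first-order* if the first term attains the maximum in (1), and *second-order* otherwise.

**Algorithm 2.** Start from $T=T_0$ and repeat the following at most $J$ times. If nothing has been returned by then, return $0$.

1. If $\hat A(T)\le a$, return $T$.
2. If the stage is first-order, or if no $\Xi\in\mathcal C$ satisfies $\hat A(Tq_\Xi)\le\epsilon\hat A(T)/2$, return $aT/\hat A(T)$.
3. Take such a $\Xi$ and put $S=T(\bar q_\Xi-\epsilon)_+$. If $\hat A(S)\le0$, return $S$.
4. Replace $T$ by $T'=T\min(q_\Xi/\epsilon,1)$.

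The constants are fixed in the order $c_0,C_J,c_\epsilon,C_B,c_\delta,C_N$. Every optimization above is a convex program of polynomial size. As is customary, we treat these programs as solved exactly.

## 3 Theoretical properties

### 3.1 Assumptions and upper bound

Fix a constant $L\ge1$.

**Assumption 1.** We have $f(x|z)\le L$. For all unit vectors $v$ and all $t>0$,
$$E\exp\{(v^TZ)^2/L^2\}\le2,\qquad P(|v^TZ|\le t)\le Lt.$$

**Assumption 2.** We have $\|\theta^*\|_0\le s$ and $\|\theta^*\|\le1$. For some function $m\ge0$ with $Em(Z)\le L$,
$$g^*(u,z)/u\ge\exp\{-Lu^2-m(z)\}\qquad\text{for all }u\ne0\text{ and all }z.$$

**Assumption 3.** If $\beta>0$, let $l$ be the largest integer strictly below $\beta$. Then
$$|\partial_x^lg(x,z)-\partial_x^lg(x',z)|\le L|x-x'|^{\beta-l}\qquad\text{for all }x,x',z.$$
Nothing is assumed if $\beta=0$.

Let $\mathcal P(\beta,s)$ be the class of distributions satisfying Assumptions 1–3. Examples 1 and 2 satisfy the first two when the covariates are Gaussian and well conditioned, and $\theta^*$ is sparse with $\|\theta^*\|\le1$. For $\beta<1$, the assumptions imply

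$$|g^*(u,z)|\le L|u|^\beta.\tag{3}$$

Indeed, $g^*(0,z)=0$ by continuity if $\beta>0$, and $|g|\le f$ if $\beta=0$.

A *statistical query (SQ) algorithm with sample size $n$* adaptively submits functions $\phi\in L^2(P)$. For each it receives a number within $\{\mathrm{Var}_P(\phi)/n\}^{1/2}$ of $E_P\phi$, and it must work for every such oracle. This oracle is at least as accurate as the $\mathrm{VSTAT}(n)$ oracle of Feldman et al. (2017).

**Theorem 1.** *Let $\beta\ge0$ and $P\in\mathcal P(\beta,s)$. Algorithm 1 runs in time polynomial in $n$ and $d$. With probability at least $1-(nd)^{-1}$,*

$$\|\hat\theta-\theta^*\|\le C\Lambda^Cr_{\rm comp}.$$

*For $\beta\ge1$ the bound is $C(s\Lambda^2/n)^{\beta/(2\beta+1)}$. The same bounds are attained by an SQ algorithm with sample size $n$ and polynomially many queries.*

**Remark 1.** For $\beta\ge1$, the proof uses the small-ball condition and the lower bound on $g^*$ only through
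$$\Delta^T\nabla R(\theta)=E\{\Delta^TZ\,g^*(\Delta^TZ,Z)\}\ge c\|\Delta\|^2\qquad(\|\Delta\|\le2).$$
That part of Theorem 1 therefore covers discrete covariates and misspecified thresholds whenever this population inequality holds.

### 3.2 Minimax rate of convergence

In all lower bounds, $L$ exceeds a constant that depends only on $\beta$.

**Theorem 2.** *Let $n\ge s$. Some estimator has error $\tilde O(r_{\rm stat})$ with probability at least $1-(nd)^{-1}$, uniformly over $\mathcal P(\beta,s)$. If $d\ge s^2$, every estimator has error at least $c\,r_{\rm stat}$ with probability at least $3/8$ under some $P\in\mathcal P(\beta,s)$.*

These are the rates of Mukherjee et al. (2021) and Feng et al. (2022). We include a proof because our class differs from theirs.

### 3.3 Computational lower bound

**Theorem 3.** *Let $n\ge s$, $d\ge s^2$ and $\ell\in\mathbb N$, and put $r=c\,\ell^{-3/2}r_{\rm comp}$. The class $\mathcal P(\beta,s)$ contains a distribution $P_0$ with $\theta^*=0$ and a finite family $\{P_v\}$ with $\|\theta^*\|=r$. Under all of them $(X,Z)\sim N(0,I_{d+1})$, and the following hold.*

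*(a) For every randomized SQ algorithm with sample size $n$ and at most $e^\ell/8$ queries, one of these distributions and a valid oracle make the error at least $r/2$ with probability at least $3/8$.*

*(b) Let $F$ be a sum of square-integrable functions, each depending on at most $\ell$ of the $n$ observations. Then*
$$|\mathrm{ave}_v\,E_vF-E_0F|\le0.1\,\{\mathrm{Var}_0F\}^{1/2}.$$

Taking $\ell=\lceil\Lambda^2\rceil$ allows superpolynomially many queries and matches Theorem 1 up to logarithms. Part (b) covers every polynomial of degree at most $\ell$. No such statistic separates $P_0$ from the family, although any estimator with error below $r/2$ would do so.

For $\beta<1$, the price of efficient computation is

$$r_{\rm comp}/r_{\rm stat}=\min\big\{(n/s)^{\frac{1-\beta}{21+6\beta}},\ s^{1/6}\big\}.$$

### 3.4 Comparison with related works

The distributions in Theorem 3 satisfy $|\eta|\ge c\min(|U^*|,1)$. They therefore obey the soft margin condition of Mukherjee et al. (2021) with exponent one, and the lower bound applies under that condition too.

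Compared with Feng et al. (2022), Theorem 1 removes the convexity assumption at the cost of a logarithmic factor. It also improves the exponent $\beta/(2\beta+1)$ for every $\beta<1$. Their minimax class asks only for smoothness and curvature of $R$. The next result shows that efficient SQ algorithms need more.

**Proposition 1.** *Fix an integer $k\ge2$. There is $c_k>0$ such that the following holds when $d\ge s^2$ and $n\le c_k(s/\ell)^k$. Every SQ algorithm with sample size $n$ and at most $e^\ell/8$ queries has error at least $1/2$, with probability at least $1/2$, for some valid oracle and some distribution with these properties: Assumptions 1 and 3 hold, $\theta^*$ is an $s$-sparse unit vector, and $R(\theta)-R(\theta^*)\ge c_k\min(\|\Delta\|^2,1)$ for all $\theta$.*

This is a smooth and sparse form of the moment-matching obstruction of Diakonikolas et al. (2021).

## 4 Proof of main results

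### 4.1 Proofs for the algorithm and upper bound

We condition on all earlier stages. Every executed stage has $N\le n$, and hence $\rho\ge1/n$. For $F$ supported in the band, a change of variables gives

$$\delta^{-1}E(YF)=\int_{-1}^1E\{F(\theta^TZ+\delta\omega,Z)\,g^*(\Delta^TZ+\delta\omega,Z)\}\,d\omega .\tag{4}$$

**Lemma 1.** *Let $\|\Delta\|\le2$, $|t|\le\|\Delta\|/(24L)$ and $U=\Delta^TZ+t$. If $\mathcal E$ is an event determined by $Z$ with $P(\mathcal E)\ge1/2$, then $E\{Ug^*(U,Z)1_{\mathcal E}\}\ge c\|\Delta\|^2$.*

*Proof.* We may assume $\Delta\neq0$. Each of the events $|\Delta^TZ|\le\|\Delta\|/(12L)$, $|\Delta^TZ|>4L$ and $m(Z)>12L$ has probability at most $1/12$. So on a subset of $\mathcal E$ of probability at least $1/4$, we have $\|\Delta\|/(24L)\le|U|\le4L+1$ and $m(Z)\le12L$. There Assumption 2 gives $Ug^*\ge c\|\Delta\|^2$. Elsewhere $Ug^*\ge0$. ∎

We will show that, for all $\theta\in\Omega$,

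$$D(\theta)\ge-c_0\rho^2/40,\qquad\text{and}\qquad D(\theta)\ge c_0\rho^2\ \text{ if }\|\Delta\|\ge\rho/8.\tag{5}$$

**Lemma 2.** *Condition on the training sample. If $\theta^*\in\Omega$ and (5) holds, the new center is within $\rho/2$ of $\theta^*$ with probability at least $1-(nd)^{-3}$.*

*Proof.* The regularizer is $1$-strongly convex for $\|\cdot\|_p$, and the dual norm is at most $e\|\cdot\|_\infty$. Write $\Delta_t=\theta_t-\theta^*$. The regret bound for follow-the-regularized-leader (Shalev-Shwartz, 2012, Theorem 2.11) gives

$$\sum_t\xi_t^T\Delta_t\le \frac{s\rho^2\log d}{\lambda}+e^2\lambda\sum_t\|\xi_t\|_\infty^2 .$$

Given the past and $z_t$, observation $t$ falls in the band with probability at most $2L\delta$. Since $N\delta\ge\Lambda$, with high probability at most $CN\delta$ observations do so, and $\max_t\|z_t\|_\infty^2\le C\Lambda$. The right side is then at most $C\bar W\Lambda\rho\sqrt{sN/\delta}$.

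The conditional mean of $\xi_t^T\Delta_t$ is $D(\theta_t)$, and its $j$th conditional absolute moment is at most $j!\,\delta(C\bar W\rho/\delta)^j$. Bernstein's inequality for martingales therefore yields, with the stated overall probability,

$$\frac1N\sum_tD(\theta_t)\le C\bar W\Lambda\rho\sqrt{\frac s{N\delta}}\le\frac{c_0\rho^2}{40}.$$

By (5), at most a fraction $1/20$ of the iterates have $\|\Delta_t\|\ge\rho/8$. All have $\|\Delta_t\|\le2\rho$, so their average is within $\rho/8+\rho/10\le\rho/4$ of $\theta^*$. Projection onto the $s$-sparse vectors at most doubles this distance. ∎

For $\beta<1$, put $\gamma=\epsilon a/20$. We say that $\hat A$ is *accurate* if

$$|\hat A(T)-A(T)|\le\gamma,\qquad|\hat A(S)-A(S)|\le\gamma,\qquad|\hat A(Tq_\Xi)-A(T\bar q_\Xi)|\le\gamma\tag{6}$$

for all $\theta\in\Omega$, all $\Xi\in\mathcal C$, and all $T,S$ that Algorithm 2 can form. In a first-order stage we require only the first inequality, with $T=T_0$.

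**Lemma 3.** *With probability at least $1-(nd)^{-3}$, $\hat A$ is accurate.*

The proof is in Appendix A.1. The next lemma is the main step of the upper bound.

**Lemma 4.** *Suppose $\theta^*\in\Omega$. Then (5) holds if $\beta\ge1$, or if $\beta<1$ and $\hat A$ is accurate.*

*Proof.* For $\beta\ge1$, Taylor's theorem gives $\int K(\omega)g^*(u+\delta\omega,z)\,d\omega=g^*(u,z)+O(\delta^\beta)$ uniformly. By (4) and Lemma 1, $D(\theta)\ge c\|\Delta\|^2-Cc_\delta^\beta\rho^2$, which implies (5).

Now let $\beta<1$. Every $\Xi\in\mathcal C$ satisfies

$$P(Z^T\Xi Z\le t)\le23L\sqrt t,\qquad E\exp\{Z^T\Xi Z/(4L^2)\}\le2.\tag{7}$$

To see this, write $\Xi=\mathrm{tr}(\Xi)\sum_i\lambda_iv_iv_i^T$ with unit vectors $v_i$ and probabilities $\lambda_i$. If $Z^T\Xi Z\le t$, then $\sum_i\lambda_i1\{(v_i^TZ)^2\le128t\}\ge1/2$. Markov's inequality gives the first bound, and Jensen's inequality gives the second.

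*Termination.* We have $T\bar q_\Xi=\epsilon T'+S$. If step 4 is reached, then $\hat A(T)>a$ and $\hat A(S)>0$, so (6) gives

$$\epsilon\hat A(T')\le\hat A(Tq_\Xi)-\hat A(S)+3\gamma\le\tfrac23\,\epsilon\hat A(T).$$

Also $\hat A(T_0)\le2L+\gamma$ and $a\ge c_0/(80n)$. So the algorithm returns within $J$ rounds when $C_J$ is large.

Every output $W$ satisfies $0\le W\le B$ and $A(W)\le2a$. By (2),
$$D(\theta)\ge M(W)-c_0\rho^2/40,$$
which proves the first part of (5). It remains to show that $M(W)\ge2c_0\rho^2$ when $\|\Delta\|\ge\rho/8$.

*Return at step 1 or 3.* Put $c_1=(92L)^{-2}$, and choose $c_\epsilon$ so that $23LJ\sqrt\epsilon\le1/4$ and $\epsilon\le c_1/2$. By (7), with probability at least $3/4$, all matrices used in step 4 have $Z^T\Xi Z\ge\epsilon$. In that case $T=T_0$. If the return is at step 3, the last matrix has $Z^T\Xi Z\ge c_1$ with probability at least $3/4$.

Hence $W\ge c_1T_0/2$ on an event determined by $Z$ of probability at least $1/2$. For small $c_\delta$, Lemma 1 and (4) give $M(W)\ge c\rho^2$, where $c$ depends only on $L$. We take $2c_0$ to be this constant.

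*Return at step 2.* Here $W=aT/\hat A(T)$ and $\hat A(T)>a$. Since $160\delta a=2c_0\rho^2$, it suffices to prove

$$M(T)\ge160\,\delta\hat A(T).\tag{8}$$

Suppose the stage is first-order. Where $|U^*|\ge320\delta$, we have $|\delta\omega g^*|\le U^*g^*/320$. Elsewhere in the band, $|g^*|\le C\delta^\beta$ by (3), and $|\Delta^TZ|\le321\delta$. The last event has probability at most $C\delta/\rho$. Since $\delta^{2+\beta}=c_\delta^{2+\beta}\rho^3$, for small $c_\delta$ we get

$$\delta A(T)\le\frac{M(T)}{320}+\frac{C\delta^{2+\beta}}{\rho}\le\frac{M(T)}{320}+\frac{\delta a}4 .$$

Together with (6) and $\hat A(T)>a$, this proves (8).

Suppose the stage is second-order. Because $\theta,\theta^*\in\Omega$ and $\|\Delta\|\ge\rho/8$, the matrix $\Xi=\Delta\Delta^T/\rho^2$ lies in $\mathcal C$. It failed the test in step 2, so
$$A(T\bar q_\Xi)\ge\epsilon\hat A(T)/2-\gamma.$$
In the band we have the identity

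$$q_\Xi=\tau^2+U^*(\Delta^TZ-\delta\omega)/\rho^2 .$$

On the event $(\Delta^TZ)^2\le(B-1)\rho^2$, we have $\bar q_\Xi=q_\Xi$ and $|\Delta^TZ-\delta\omega|\le2\sqrt B\rho$. By (7), the complement contributes at most $4LBe^{-(B-1)/(4L^2)}$ to $A(T(\bar q_\Xi-\tau^2))$. This is at most $\gamma$ when $C_B$ is large. Using $U^*g^*\ge0$, we obtain

$$A(T\bar q_\Xi)\le\tau^2A(T)+2\sqrt B\,M(T)/\rho+\gamma .$$

Now $A(T)\le2\hat A(T)$ and $\gamma\le\epsilon\hat A(T)/20$. Since $\tau\le c_\delta\Lambda^{-3}$, we may assume $\tau^2\le\epsilon/20$ and $\tau\le\epsilon/(1280\sqrt B)$. Comparing the two bounds on $A(T\bar q_\Xi)$ gives
$$M(T)\ge\frac{\epsilon\rho\hat A(T)}{8\sqrt B}\ge160\,\delta\hat A(T).\qquad∎$$

**Proof of Theorem 1.** Suppose $\|\bar\theta-\theta^*\|\le\rho$, as is true initially. The difference is $2s$-sparse and independent of the training sample, so $\theta^*\in\Omega$ with probability at least $1-(nd)^{-3}$. By Lemmas 2–4 and a union bound, all stages succeed with probability at least $1-(nd)^{-1}$.

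The stage sizes grow geometrically. Hence the final radius satisfies $n\le CN$, that is, $\rho^2\delta=\tilde O(s/n)$. Solving this with (1) gives the stated rates.

For the SQ version, keep the same schedule and delete the constraints involving training points from $\Omega$ and $\mathcal C$. Replace $\xi_t$ by the oracle's answers for its $d$ coordinates. Each answer has size at most $C\bar W$ and error at most $C\bar W/\sqrt{n\delta}$. Since $\|\Delta_t\|_1\le3\sqrt s\rho$ and $n\ge N$, both displays in the proof of Lemma 2 remain valid.

Query $A(T)$ and $A(S)$ directly, with error at most $CB/\sqrt{n\delta}\le\gamma$. In a second-order stage, define $\hat A(Tq_\Xi)$ by linearity from the answers for $A(Tz_jz_k)$ and $A(TT_0)$. Its error is at most $Cs/\sqrt{n\delta}\le\gamma/2$, because $\tau\le s^{-1/2}$. By (7), $|A(T(q_\Xi-\bar q_\Xi))|\le\gamma/2$ for large $C_B$. So (6) holds and Lemma 4 applies. ∎

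### 4.2 Proofs of the lower bounds

**Step 1: reduction to a correlation bound.** Let $\pi$ be uniform on the vectors with $s$ entries equal to $s^{-1/2}$ and all other entries zero. For independent $v,v'\sim\pi$, the overlap $Q=s\,v^Tv'$ is hypergeometric. Its $j$th factorial moment is at most $(s^2/d)^j\le1$. Comparison with a Poisson variable of mean one gives

$$EQ^j\le j^j,\qquad Ee^{tQ}\le\exp(e^t-1)\quad(t\ge0).\tag{9}$$

Given a bounded function $\psi(x,t)$, choose a constant $\kappa>0$ with $\kappa|\psi|\le1/2$. Let $(X,Z)$ be standard Gaussian, and define $P_v$ and $P_0$ by

$$\eta_v(x,z)=\kappa\psi(x,v^Tz),\qquad\eta_0(x)=\kappa E\psi(x,G).$$

The likelihood ratio $\mathcal L_v=(1+Y\eta_v)/(1+Y\eta_0)$ lies in $[1/3,3]$. Let $h_j$ be the orthonormal Hermite polynomials. Since $E\{h_i(v^TZ)h_j(v'^TZ)\}=1\{i=j\}(v^Tv')^j$,

$$\chi(v,v'):=E_0(\mathcal L_v-1)(\mathcal L_{v'}-1)=\sum_{j\ge1}w_j\Big(\frac Qs\Big)^j,\qquad 
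w_j=\kappa^2\!\int\frac{\{E\psi(x,G)h_j(G)\}^2}{1-\eta_0(x)^2}\varphi(x)\,dx.\tag{10}$$

**Lemma 5.** *Suppose $\chi\le\nu Q^k$ and $n\nu(k\ell)^k\le1/200$. Then the conclusion of Theorem 3(b) holds. Moreover, run an SQ algorithm with at most $e^\ell/8$ queries on the answers $E_0\phi$. With probability at least $3/4$ over $v\sim\pi$, all these answers are valid for $P_v$.*

*Proof.* Normalize a query so that $E_0\phi=0$ and $\mathrm{Var}_0\phi=1$. Then $\mathrm{Var}_v\phi\ge1/3$. Let $\mathcal A=\{v:E_v\phi>(3n)^{-1/2}\}$. By the Cauchy–Schwarz inequality, Hölder's inequality and (9),

$$\frac{\pi(\mathcal A)^2}{3n}\le\iint_{\mathcal A^2}\chi\,d\pi\,d\pi\le\nu\,\pi(\mathcal A)^{2-2/\ell}(k\ell)^k .$$

Hence $\pi(\mathcal A)\le e^{-\ell}$, and the same holds for $-\phi$. Given the algorithm's random bits, the queries do not depend on $v$. A union bound proves the SQ claim.

For part (b), expand the likelihood ratio of the sample as $\sum_{I\subseteq[n]}\prod_{i\in I}(\mathcal L_{v,i}-1)$. Under $P_0$, terms with different $I$ are orthogonal, and terms with $|I|>\ell$ are orthogonal to $F$. After averaging over $v$, the terms with $1\le|I|\le\ell$ have total squared norm

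$$\sum_{j=1}^\ell\binom njE\chi^j\le\sum_{j=1}^\ell\frac{\{n\nu(kj)^k\}^j}{j!}\le e^{1/200}-1\le0.01 .$$

The Cauchy–Schwarz inequality completes the proof. ∎

**Step 2: a smooth family.** Fix a smooth even $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $0<r\le1$, put $\delta_0=r^{1/\bar\beta}$ and

$$\psi_0(x,t)=\tanh\Big\{x-rt\,\zeta\Big(\frac x{\delta_0(1+|t|)}\Big)\Big\}.$$

We check that $\psi=\psi_0$ gives distributions in $\mathcal P(\beta,s)$.

If $|x|\le\delta_0(1+|t|)$, the argument of $\tanh$ is $x-rt$. Otherwise $|x|>r|t|$, and the argument is a convex combination of $x$ and $x-rt$. In both cases its ratio to $x-rt$ is at least $1/2$. Since $\varphi(rt+u)\ge ce^{-u^2-t^2}$, $P_v$ satisfies Assumption 2 with $\theta^*=rv$ and $m(z)=C+(v^Tz)^2$.

For fixed $x$, we have $\psi_0(x,G)=\tanh(x-V)$, where $V$ is symmetric and $|V|\le|G|$. Therefore
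$$E\psi_0(x,G)=\tfrac12E\{\tanh(V+x)-\tanh(V-x)\}.$$
This has the sign of $x$ and size at least $c\min(|x|,1)$. So $P_0$ satisfies Assumption 2 with $\theta^*=0$.

For every real $j\in[1,\bar\beta]$, we have $r|t|\{\delta_0(1+|t|)\}^{-j}\le1$. By the chain rule, $\psi_0(\cdot,t)$ is bounded in the Hölder norm of order $\bar\beta$, uniformly in $t$ and $r$. This gives Assumption 3 for $P_v$, and for $P_0$ by averaging.

Finally, $\tanh x-\psi_0(x,t)$ is zero or has the sign of $t$. Its size is at most $r|t|1\{|x|\le2\delta_0(1+|t|)\}$. Thus

$$\int E\{\psi_0(x,G)-\tanh x\}^2dx\le Cr^2\delta_0 .\tag{11}$$

By Parseval's identity and (10),

$$\chi\le C\,r^2\delta_0\,Q/s.\tag{12}$$

**Step 3: cancelling the first Hermite coefficient.** Let $\beta<1$, so that $\delta_0=r$. In this step put

$$\delta=\max\{r^{3/(2+\beta)},\,r/\sqrt s\}\le r.$$

The function $b(x)=-E\{G\psi_0(x,G)\}$ takes values in $[0,r]$ and is $C$-Lipschitz. By (11), $\int b^2\le Cr^3$.

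Let $u_x$ be $x/r$ clipped to $[-1,1]$, let $\Gamma(w)=\min(w,1-w)_+$, and put

$$\mu(u)=E\{G\,\Gamma(G/u)\}=u|u|\int_0^1w\Gamma(w)\varphi(uw)\,dw.$$

For $0<|u|\le1$ we have $|\mu(u)|\asymp u^2$ and $|\mu'(u)|\le C|u|$. We now take $\psi=\psi_0+\psi_1$, where

$$\psi_1(x,t)=\{1-\zeta(x/\delta)\}\,b(x)\,\frac{\Gamma(t/u_x)}{\mu(u_x)},$$

understood to be zero for $|x|\le\delta$.

**Lemma 6.** *With this $\psi$, both $P_v$ and $P_0$ lie in $\mathcal P(\beta,s)$, with $\theta^*=rv$ and $\theta^*=0$ respectively. Moreover, $\chi\le C(r^2\delta/s)\,Q^3$.*

*Proof.* Where $\psi_1\ne0$, the number $rt$ lies strictly between $0$ and $x$. There $\psi_1$ has the sign of both $x$ and $x-rt$. So adding $\psi_1$ preserves Assumption 2 for $P_v$ and $P_0$.

On the support of $\psi_1$ we have $|u_x|\ge\delta/r$, and hence $|\psi_1|\le Cr^3/\delta^2\le C$. The derivative of $\Gamma(t/u)/\mu(u)$ in $u$ is at most $C|u|^{-3}$ in absolute value. By the product rule, $\psi_1(\cdot,t)$ is Lipschitz with constant $Cr^3/\delta^3$. Since $\delta^{2+\beta}\ge r^3$,

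$$|\psi_1(x,t)-\psi_1(x',t)|\le C\frac{r^3}{\delta^2}\min\Big(1,\frac{|x-x'|}\delta\Big)\le C|x-x'|^\beta .$$

This proves Assumption 3.

By construction, $E\{G\psi(x,G)\}=-\zeta(x/\delta)b(x)$. Hence $w_1\le Cr^2\delta$.

The function $\psi_1(x,\cdot)$ is supported on a subinterval of $[-1,1]$ of length $|u_x|$. Using Cramér's inequality $|h_j(t)|\le1.09e^{t^2/4}$, we get

$$|E\psi_1(x,G)h_j(G)|\le Cb(x)/|u_x|,\qquad E\psi_1(x,G)^2\le Cb(x)^2/|u_x|^3.$$

Integrating over $|x|\ge\delta$ and adding the contribution (11) of $\psi_0$ yields

$$\sup_{j\ge2}w_j\le Cr^4/\delta,\qquad\sum_{j\ge1}w_j\le Cr^5/\delta^2 .$$

Recall that $r/\delta\le\sqrt s$. If $Q\le s/2$, summing the geometric series in (10) gives

$$\chi\le C\Big(\frac{r^2\delta Q}s+\frac{r^4Q^2}{\delta s^2}\Big)\le C\frac{r^2\delta}sQ^2 .$$

If $Q>s/2$, then $\chi\le Cr^5/\delta^2\le C(r^2\delta/s)s^{5/2}\le C(r^2\delta/s)Q^3$. ∎

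**Proof of Theorem 3.** For $\beta\ge1$, use Step 2 and set $\delta=\delta_0$. For $\beta<1$, use Step 3. In both cases $\chi\le\nu Q^3$ with $\nu=Cr^2\delta/s$.

The width $\delta$ increases with $r$, and $r^2\delta=s/n$ at $r=r_{\rm comp}$. So at $r=c\,\ell^{-3/2}r_{\rm comp}$ we have $n\nu\ell^3\le Cc^2$. For small $c$, Lemma 5 applies with $k=3$, which proves (b).

For (a), let the oracle answer $E_0\phi$ whenever this is valid. If $\|\hat\theta\|\ge r/2$ has probability at least $3/8$ under $P_0$, we are done. Otherwise, Lemma 5 shows that $\|\hat\theta\|<r/2$ has probability at least $5/8-1/4=3/8$ under $P_v$, on average over $v$. On that event the error exceeds $r/2$. ∎

**Proof of Theorem 2.** Use Step 2 with $r=c\,r_{\rm stat}$. By (9) and (12), the chi-squared divergence of $\int P_v^{\otimes n}d\pi$ from $P_0^{\otimes n}$ is $E(1+\chi)^n-1\le1/4$ for small $c$. The total variation distance is thus at most $1/4$, which gives the lower bound.

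For $\beta\ge1$ the upper bound is Theorem 1. For $\beta<1$, minimize the empirical 0–1 risk over the $s$-sparse vectors in the unit ball with entries in $(nd)^{-1}\mathbb Z$. There are at most $e^{Cs\Lambda}$ such vectors, and one of them is within $1/n$ of $\theta^*$.

The excess loss of $\theta$ has second moment at most $C\|\Delta\|$. By Lemma 1, its mean is
$$\int_0^1E\{\Delta^TZ\,g^*(t\Delta^TZ,Z)\}\,dt\ge c\|\Delta\|^2.$$
By Bernstein's inequality and a union bound, with probability at least $1-(nd)^{-1}$ the minimizer satisfies
$$\|\Delta\|^2\le C\big(\sqrt{\|\Delta\|s\Lambda/n}+s\Lambda/n\big).$$
Since also $\|\Delta\|\le2$, it follows that $\|\Delta\|\le C(s\Lambda/n)^{1/3}$. ∎

## 5 Discussion

Smoothness has two separate effects in this problem. Above $\beta=1$ it improves the minimax rate, and that rate can be computed. Below $\beta=1$ it leaves the minimax rate unchanged, but it determines how close efficient algorithms can come.

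Theorem 3 is unconditional for SQ algorithms and low-degree statistics. It is not a statement about all polynomial-time algorithms, and a reduction from a standard hardness conjecture remains open. The lower bound is proved only for $d\ge s^2$. We have not optimized the logarithmic factors, and the algorithm takes $s$, $\beta$ and $L$ as inputs.

## Appendix A: Remaining proofs

### A.1 Proof of Lemma 3

Put $H=8\sqrt s/\tau$ and $w=(\theta-\bar\theta)/\delta$, so that $\|w\|_1\le H$. Matrices occur only in second-order stages, where $\|\Xi\|_1\le8s\le H$. On the training sample, $q_\Xi=\bar q_\Xi$ for $\Xi\in\mathcal C$.

It therefore suffices to control the empirical process of the functions

$$F=y\,\Phi(\omega,z^T\Xi_0z,\dots,z^T\Xi_Jz),\qquad\omega=(x-\bar\theta^Tz)/\delta-w^Tz,$$

over the nonrandom set $\|w\|_1\le H$, $\Xi_j\succeq0$, $\|\Xi_j\|_1\le H$. Here $\Phi$ is one of at most $3(J+1)$ fixed functions. Each is bounded by $B$, vanishes for $|\omega|\ge1$, and has Lipschitz constant $\tilde O(1)$.

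We have $\mathrm{Var}\,F\le2LB^2\delta$. Let $\sigma_i$ be independent random signs. For $t^2\ge16LB^2N\delta$, symmetrization (van der Vaart and Wellner, 1996, Lemma 2.3.7) gives

$$P\Big\{\sup_F\Big|\sum_i(F_i-EF)\Big|>t\Big\}\le4P\Big\{\sup_F\Big|\sum_i\sigma_iF_i\Big|>t/4\Big\}.$$

Each event below fails with probability at most $(nd)^{-6}$ for suitable constants. The first is $\max_i\|z_i\|_\infty^2\le C\Lambda$.

*Localizing the band.* We use Maurey's sampling argument. Let $\mathcal N$ be the set of averages of $\lceil CH^2\Lambda^2\rceil$ elements of $\{0,\pm He_1,\dots,\pm He_d\}$. Then $\log|\mathcal N|\le CH^2\Lambda^3$.

Every $w$ is the mean of a distribution on these $2d+1$ points. Sampling from it and applying Hoeffding's inequality shows that some $\tilde w\in\mathcal N$ has $\max_i|(w-\tilde w)^Tz_i|\le1$. Every $F$ with parameter $w$ then vanishes at the observations outside

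$$I(\tilde w)=\{i:|(x_i-\bar\theta^Tz_i)/\delta-\tilde w^Tz_i|\le2\}.$$

Each $|I(\tilde w)|$ is binomial with mean at most $4LN\delta$. By a Chernoff bound and a union bound, all of them are at most $m_0=C(N\delta+H^2\Lambda^3)$.

*Bounding each localized process.* Condition on the data, and fix $\tilde w$, $\Phi$ and a sign. For $\mathsf L$-Lipschitz functions $\phi_i$ and a class of vector sequences $(f_i)$, the inequality of Maurer (2016) states that

$$E\sup_f\sum_i\sigma_i\phi_i(f_i)\le\sqrt2\,\mathsf L\,E\sup_f\sum_{i,j}\sigma_{ij}f_{ij},$$

where the $\sigma_{ij}$ are independent signs. We apply it over $i\in I(\tilde w)$ with $f_i=(w^Tz_i,z_i^T\Xi_0z_i,\dots,z_i^T\Xi_Jz_i)$. By $\ell_1$–$\ell_\infty$ duality, each of the $J+2$ coordinates contributes at most $CH\Lambda^{3/2}\sqrt{m_0}$. Hence

$$E\sup_F\Big(\pm\sum_{i\in I(\tilde w)}\sigma_iF_i\Big)=\tilde O(H\sqrt{m_0}).$$

By the bounded differences inequality and a union bound over $\tilde w$, $\Phi$ and the sign, none of these suprema exceeds its mean by more than $CB\sqrt{m_0(\log|\mathcal N|+\Lambda)}$. This is also $\tilde O(H\sqrt{m_0})$.

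Dividing by $N\delta$, the errors in (6) are $\tilde O(\alpha+\alpha^2)$, where

$$\alpha=\frac H{\sqrt{N\delta}}\le\frac{8\rho/\tau}{(C_N\Lambda^{C_N})^{1/2}} .$$

By (1), $\rho/\tau\le1/c_\delta$. Also $\gamma=\epsilon c_0\rho/(1600\tau)$. So the errors are at most $\gamma$ when $C_N$ is large. ∎

### A.2 Proof of Proposition 1

The polynomials $h_1,\dots,h_{k-1}$ are linearly independent on $[-1,1]$. So there are bounded functions $p_j$ supported there with $E\{p_j(G)h_i(G)\}=1\{i=j\}$ for $1\le i,j<k$. Let $a_j(x)=E\{\tanh(x-G)h_j(G)\}$, which is smooth and tends to $0$ as $x\to\infty$. Define

$$\psi(x,t)=\zeta(x-x_0)\Big\{\tanh(x-t)-\sum_{j=1}^{k-1}a_j(x)p_j(t)\Big\}.$$

For a large constant $x_0$ we have $(x-t)\psi(x,t)\ge0$. Hence $\theta^*=v$ minimizes $R$ under $P_v$. Assumptions 1 and 3 hold when $\kappa$ is small.

If $|v^Tz-x_0|\le1/2$ and $|u|\le1/2$, then $|g^*(u,z)|\ge c|u|$, with constants now depending on $k$. Therefore

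$$R(\theta)-R(v)\ge cE\big[\min\{(\Delta^TZ)^2,\tfrac14\}\,1\{|v^TZ-x_0|\le\tfrac12\}\big]\ge c_k\min(\|\Delta\|^2,1).$$

The last step holds because the indicated event has constant probability and $\Delta^TZ$ satisfies the small-ball bound.

In (10) we have $w_1=\dots=w_{k-1}=0$ and $\sum_jw_j\le1$, so $\chi\le s^{-k}Q^k$. For small $c_k$, Lemma 5 applies, and the condition $1\le n\le c_k(s/\ell)^k$ also forces $s\ge32$.

Consider the output under the answers $E_0\phi$. Any two vectors $v,v'$ at distance less than $1/2$ from it have $Q>s/2$. Since $P(Q>s/2)\le2/s\le1/16$, such vectors have $\pi$-measure at most $1/4$. By Lemma 5, the error is at least $1/2$ with probability at least $1/2$, on average over $v$. ∎
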